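\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\BR}{\operatorname{BR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\q}{\mathbf q}
\newcommand{\vb}{\mathbf b}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asp}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}

\title{\LARGE\bfseries Why Nonlinear Fictitious Play Converges:\\
A Lyapunov Analysis in $2$-Action Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonlinear fictitious play (NL-FP) is the variant of fictitious play in which each
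agent ranks its pure actions by an arbitrary functional of their payoff
distributions. Liang, Mohammadi, and Zhang recently proved that, under
finite-crossing conditions, NL-FP converges to a single equilibrium in $2\times2$
and $2\times n$ games, in both continuous and discrete time. Their proof uses
return maps, a classification of the vertices of a planar grid, attraction basins,
and the tracking of discrete iterates past saddles. In this work, we prove all four
convergence theorems by one short, self-contained argument that needs none of
these. We assign a cost to polygonal paths in the plane so that, by Green's
theorem, no closed path has negative cost. The least cost of reaching a point is
then a Lipschitz Lyapunov function. Discrete time is treated as continuous time
with a vanishing lag. The same proof covers every solution of the best-response
inclusion, with no selection convention, and all vanishing nonsummable step sizes.
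\end{abstract}

\section{Introduction}
\label{sec:intro}

In fictitious play (FP), two agents meet repeatedly, and each plays a best
response to the frequencies with which the other has acted so far \cite{brown}.
When actions are compared by expected payoff, these frequencies approach the
equilibrium set in zero-sum games \cite{robinson} and, under nondegeneracy
conditions, in $2\times2$ games \cite{miyasawa,metrick} and $2\times n$ games
\cite{berger}.

Liang, Mohammadi, and Zhang \cite{lmz} introduced \emph{nonlinear} fictitious play
(NL-FP), in which a general functional $\rho$, such as a risk measure, takes the
place of the expectation. A player's preference between two actions may then
reverse several times as its belief moves along a line. Their main result is that
NL-FP still converges to a $\rho$-Nash equilibrium in $2\times2$ games if there are
finitely many reversals. The same holds in $2\times n$ games with finitely many
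simple crossings, if the two-action player's response depends on one linear
statistic of its belief and a nondegeneracy condition holds.

Their proof, the only one we know of, determines the whole phase portrait of a
planar system and then follows the discrete iterates through it
\cite[Appendices D--F]{lmz}. This suggests two questions:
\begin{enumerate}[leftmargin=*]
\item \textit{Can convergence be proved without determining the phase portrait?}
\item \textit{Can one argument serve for both continuous and discrete time?}
\end{enumerate}

We answer both affirmatively. From \cite{lmz} we keep the reduction to the plane,
which goes back to Berger \cite{berger}, and the observation that the planar field
has divergence $-2$. In \cite{lmz} this observation excludes closed chains of
trajectories. We use it quantitatively: the flux through \emph{any} simple closed
polygon is, in absolute value, twice the enclosed area. The flux therefore
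controls the circulation of any smooth vector field, and the classical
shortest-path construction of potentials turns this control into a Lyapunov
function. Our contributions are listed below, and Table~\ref{tab:compare} compares
the two proofs.

\begin{itemize}[leftmargin=*]
\item We construct a Lipschitz Lyapunov function for the planar dynamics
(Proposition~\ref{prop:lyap}). The only outside result needed beyond elementary
real analysis is Green's theorem for a simple polygon.

\item We deduce the convergence theorems of \cite[Sections 4, 5, and 6.4]{lmz},
with the same list of possible limits, from a single statement
(Theorem~\ref{thm:main} and Corollary~\ref{coro:2by2}). No result of \cite{lmz} is
used.

\item The statement is somewhat stronger than the original ones. It applies to all
solutions of the continuous-time inclusion, including those that wait at a saddle
and then leave it. In discrete time, it allows mixed tie-breaking and general step
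sizes.
\end{itemize}

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\caption{Ingredients of the two convergence proofs.}
\label{tab:compare}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Difficulty & Proof in \cite{lmz} & This work\\
\midrule
Closed curves
& Green's theorem, cell by cell
& Green's theorem on a simple polygon\\
Recurrence
& Order preservation of return maps; graph of recurrent transitions
& An infimum over paths\\
Grid vertices
& Three local types; spiral return map; nonaccumulation of switches
& Only their finiteness is used\\
Discrete time
& Attraction basins; itinerary comparison; local and global capture; saddle
passage; acyclic saddle graph
& A vanishing lag, and a bound on the time spent near a switching line\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:pre} describes the games and the dynamics.
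Section~\ref{sec:planar} treats a planar system without reference to games, and
Section~\ref{sec:conv} applies the outcome to NL-FP. Section~\ref{sec:con}
concludes. Appendix~\ref{app:lit} discusses earlier work, and
Appendices~\ref{app:planar} and~\ref{app:conv} contain the complete proofs.

\section{Preliminaries}
\label{sec:pre}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $\Delta_n$ for the probability simplex in $\R^n$,
and $\e_j$ for its vertices. For $S\subseteq[n]$, $\Delta(S)$ is the face spanned
by the $\e_j$ with $j\in S$. Distances in $\R^2$ are taken in the maximum norm, and
$\det(u,v)=u_1v_2-u_2v_1$. The distance to the empty set is $+\infty$, and an empty
product equals $1$.

\subsection{Two-action games with nonlinear evaluation}

The row player has actions $1$ and $0$ and plays action $1$ with probability $p$.
The column player has actions $[n]$ and mixed strategy $\q\in\Delta_n$. Against a
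mixed strategy of the opponent, each pure action of player $i$ yields a payoff
distribution, to which the player assigns a value by a functional $\rho^i$. Let
$d^1(\q)$ be the value of row action $1$ minus that of row action $0$, and let
$J(p)\subseteq[n]$ be the set of columns of greatest value. The mixed best
responses are
\[
\BR^1(\q)=
\begin{cases}
\{1\},& d^1(\q)>0,\\
[0,1],& d^1(\q)=0,\\
\{0\},& d^1(\q)<0,
\end{cases}
\qquad\qquad
\BR^2(p)=\Delta(J(p)).
\]
A profile $(p,\q)$ is a \emph{$\rho$-Nash equilibrium} ($\rho$-NE) if
$p\in\BR^1(\q)$ and $\q\in\BR^2(p)$.

\subsection{Nonlinear fictitious play}

A \emph{continuous-time trajectory} of NL-FP is a locally absolutely continuous
path $(p,\q):[0,\infty)\to[0,1]\times\Delta_n$ such that, almost everywhere,
\begin{equation}
\label{eq:ct}
\dot p\in\BR^1(\q)-p,\qquad \dot\q\in\BR^2(p)-\q.
\end{equation}
The \emph{selected} trajectories of \cite{lmz} are particular solutions of
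\eqref{eq:ct}, obtained by prescribing which best responses are used at equilibria
and their projections.

The \emph{discrete-time iterates} start from an arbitrary profile $(p_0,\q_0)$ and
satisfy
\begin{equation}
\label{eq:dt}
p_{k+1}=p_k+\gamma_{k+1}(b^1_k-p_k),\qquad
\q_{k+1}=\q_k+\gamma_{k+1}(\vb^2_k-\q_k),
\end{equation}
where $b^1_k\in\BR^1(\q_k)$ and $\vb^2_k\in\BR^2(p_k)$ are chosen arbitrarily. We
require $\gamma_k\in(0,1)$, $\gamma_k\to0$, and $\sum_k\gamma_k=\infty$. The case
considered in \cite{lmz} is $\gamma_{k+1}=1/(k+2)$ with pure responses. One
definition covers both processes.

\begin{defi}[Lagged path]
\label{def:lag}
A locally absolutely continuous path $(p,\q):[0,\infty)\to[0,1]\times\Delta_n$ is a
\emph{lagged path} if there is a function $\theta$, with $0\le\theta(t)\le t$ and
$t-\theta(t)\to0$, such that for almost every $t$,
\[
\dot p(t)\in\BR^1\bigl(\q(\theta(t))\bigr)-p(t),\qquad
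\dot\q(t)\in\BR^2\bigl(p(\theta(t))\bigr)-\q(t).
\]
\end{defi}

\begin{lem}
\label{lem:lag}
Every continuous-time trajectory is a lagged path. Every sequence of discrete-time
iterates has the form $(p(t_k),\q(t_k))$ for some lagged path and some times
$t_k\to\infty$.
\end{lem}

\begin{proof}
For the first claim, take $\theta(t)=t$. For the second, put $t_0=0$ and
$t_{k+1}=t_k-\log(1-\gamma_{k+1})$. Then $t_k\to\infty$ and $t_{k+1}-t_k\to0$. For
$t\in[t_k,t_{k+1})$, set $\theta(t)=t_k$ and
\[
p(t)=b^1_k+e^{-(t-t_k)}(p_k-b^1_k),\qquad
\q(t)=\vb^2_k+e^{-(t-t_k)}(\q_k-\vb^2_k).
\]
The pieces join continuously by \eqref{eq:dt}. On each of them, $\dot p=b^1_k-p$
and $\dot\q=\vb^2_k-\q$.
\end{proof}

\section{Finite Crossings Yield a Lyapunov Function in the Plane}
\label{sec:planar}

In this section, we fix finite sets $R,C\subset\R$ and functions $x,y:\R\to\R$. We
assume that $x$ is constant on each component of $\R\setminus C$, that $y$ is
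constant on each component of $\R\setminus R$, and that
\begin{equation}
\label{eq:nondeg}
x(\R)\cap R=\varnothing,\qquad y(\R)\cap C=\varnothing.
\end{equation}
Points of the plane are written $z=(p,s)$. We study the vector field
\[
F(p,s):=\bigl(x(s)-p,\ y(p)-s\bigr),
\]
which is continuous off the \emph{switching lines} $p=r$ ($r\in R$) and $s=c$
($c\in C$). Both $x$ and $y$ take finitely many values, so the set
\[
E:=(R\times C)\cup\bigl(x(\R)\times y(\R)\bigr)
\]
is finite.

\subsection{A Lyapunov function from shortest paths}

We first specify the rate at which the Lyapunov function will decrease. With
$g(s):=\prod_{c\in C}(s-c)^2$ and $h(p):=\prod_{r\in R}(p-r)^2$, define
\begin{align*}
G(p,s)&:=\bigl(g(s)(x(s)-p),\ h(p)(y(p)-s)\bigr),\\
\phi(p,s)&:=G\cdot F=g(s)(x(s)-p)^2+h(p)(y(p)-s)^2.
\end{align*}
Since $g$ and $h$ have double zeros wherever $x$ and $y$ may jump, $G$ is $C^1$ and
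$\phi$ is continuous on $\R^2$. Moreover,
\begin{equation}
\label{eq:pos}
\phi>0\quad\text{on }\R^2\setminus E.
\end{equation}
Indeed, $\phi(p,s)=0$ requires $s\in C$ or $p=x(s)$, and it also requires $p\in R$
or $s=y(p)$. Two of the four combinations contradict \eqref{eq:nondeg}, and the
other two give $(p,s)\in E$.

\begin{prop}[Lyapunov function]
\label{prop:lyap}
For every closed square $X\subset\R^2$, there is a Lipschitz function $V:X\to\R$
with the following property. Let $z(\cdot)$ be a path in $X$, and let $t$ be a time
at which $z(t)$ lies on no switching line, $\dot z(t)=F(z(t))$, and $V\circ z$ is
differentiable. Then
\[
\frac{d}{dt}V(z(t))\le-\phi(z(t)).
\]
\end{prop}

The complete proof is in Appendix~\ref{app:lyap}.

\begin{proof}[Proof sketch of Proposition~\ref{prop:lyap}]
Give a polygonal path the cost $\int\lambda|\det(F,dz)|-G\cdot dz$. Around a simple
closed polygon, the first term is at least $2\lambda$ times the enclosed area,
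while the second is at most a constant times that area. For large $\lambda$, no
closed path has negative cost, so the least cost $V(z)$ of reaching $z$ from a base
point is finite. Motion along $F$ has cost $-\phi$ per unit time.
\end{proof}

\subsection{Convergence of asymptotic solutions}

The projection of a lagged path need not follow $F$ close to the switching lines.
The next definition therefore asks for nothing there, apart from bounded speed.

\begin{defi}[Asymptotic solution]
\label{def:asym}
A bounded Lipschitz path $z=(p,s):[0,\infty)\to\R^2$ is an \emph{asymptotic
solution} if, for every $\delta>0$, there is $T_\delta$ such that for almost every
$t\ge T_\delta$,
\begin{align*}
\dist(s(t),C)>\delta\quad&\Longrightarrow\quad \dot p(t)=x(s(t))-p(t),\\
\dist(p(t),R)>\delta\quad&\Longrightarrow\quad \dot s(t)=y(p(t))-s(t).
\end{align*}
\end{defi}

\begin{prop}[Planar convergence]
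\label{prop:planar}
Every asymptotic solution converges to a point of $E$.
\end{prop}

The complete proof is in Appendix~\ref{app:planar_conv}.

\begin{proof}[Proof sketch of Proposition~\ref{prop:planar}]
Away from $E$, the path crosses switching lines at a speed bounded below, so it
spends only a time $O(\delta)$ within $\delta$ of them. Hence $V$ drops by a fixed
amount over each late time window that starts away from $E$. Since $V(E)$ is
finite, this forces $V(z(t))$, and then $z(t)$, to converge.
\end{proof}

\section{Convergence of Continuous- and Discrete-time NL-FP}
\label{sec:conv}

\subsection{\texorpdfstring{$2\times n$}{2 x n} games}

We use the hypotheses of \cite[Section 6.3]{lmz}, the second in a slightly weaker
form.

\begin{asp}[Finitely many simple column crossings]
\label{asp:col}
There are points $0=r_0<r_1<\dots<r_{K+1}=1$ and columns $j_1,\dots,j_{K+1}$ such
that $J(p)=\{j_k\}$ on $(r_{k-1},r_k)$, $J(0)=\{j_1\}$, and $J(1)=\{j_{K+1}\}$. For
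each $i\in[K]$, $j_i\ne j_{i+1}$ and $J(r_i)=\{j_i,j_{i+1}\}$.
\end{asp}

\begin{asp}[Finitely many row crossings along a linear statistic]
\label{asp:row}
There are a vector $\alpha\in\R^n$, a finite set $C\subset\R$, and a locally
constant function $x:\R\setminus C\to\{0,1\}$ such that
\[
\BR^1(\q)=
\begin{cases}
\{x(\alpha^\top\q)\},&\alpha^\top\q\notin C,\\
[0,1],&\alpha^\top\q\in C.
\end{cases}
\]
Moreover, $\alpha_{j_k}\notin C$ for every $k\in[K+1]$.
\end{asp}

In \cite{lmz}, the levels in $C$ must also lie strictly between $\min_j\alpha_j$
and $\max_j\alpha_j$, and $x$ must change value at each of them. We need neither
condition.

\begin{thm}[Convergence in $2\times n$ games]
\label{thm:main}
Under Assumptions~\ref{asp:col} and~\ref{asp:row}, every continuous-time trajectory
and every sequence of discrete-time iterates of NL-FP converges to a $\rho$-NE. The
limit is one of the following:
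\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $(0,\e_{j_1})$, where $x(\alpha_{j_1})=0$;
\item $(1,\e_{j_{K+1}})$, where $x(\alpha_{j_{K+1}})=1$;
\item $(r_i,\q^{i,c})$, where $i\in[K]$, the level $c\in C$ lies strictly between
$\alpha_{j_i}$ and $\alpha_{j_{i+1}}$, and
\[
\q^{i,c}:=\frac{\alpha_{j_{i+1}}-c}{\alpha_{j_{i+1}}-\alpha_{j_i}}\,\e_{j_i}
+\frac{c-\alpha_{j_i}}{\alpha_{j_{i+1}}-\alpha_{j_i}}\,\e_{j_{i+1}}.
\]
\end{enumerate}
\end{thm}

Appendix~\ref{app:conv} gives the proof. It checks that $(p,\alpha^\top\q)$ is an
asymptotic solution along any lagged path, and then recovers the limit of $\q$ from
the planar limit.

\begin{rmk}[Risk-neutral row player]
Suppose that the row player maximizes expected payoff, and let $a_j$ be its payoff
from action $1$ minus that from action $0$ against column $j$.
Assumption~\ref{asp:row} then holds with $\alpha=(a_j)_j$ and $C=\{0\}$, provided
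that every $a_{j_k}\ne0$. Thus Theorem~\ref{thm:main} also contains the convergence
statements of \cite{lmz} for a risk-neutral row player and for classical FP with
simple crossings.
\end{rmk}

\subsection{\texorpdfstring{$2\times2$}{2 x 2} games}

For $n=2$, write $\q=(q,1-q)$ and regard $d^1$ as a function of $q$. Let $d^2(p)$
be the value of column $1$ minus that of column $2$. The following is the
finite-crossing hypothesis of \cite[Section 4]{lmz}. It does not require
continuity.

\begin{asp}[Finite crossings]
\label{asp:2by2}
Each $d^i:[0,1]\to\R$ is nonzero at $0$ and $1$, has finitely many zeros, changes
sign at each of them, and vanishes somewhere between any two points at which it has
opposite signs.
\end{asp}

\begin{coro}[Convergence in $2\times2$ games]
\label{coro:2by2}
Under Assumption~\ref{asp:2by2}, every continuous-time trajectory and every
sequence of discrete-time iterates of NL-FP converges to a $\rho$-NE $(p,q)$.
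Either this equilibrium is pure, or it is interior and $d^2(p)=d^1(q)=0$.
\end{coro}

\begin{proof}
The zeros of $d^i$ cut $[0,1]$ into finitely many intervals, on which the sign of
$d^i$ is constant and alternates. So Assumption~\ref{asp:col} holds with
$r_1,\dots,r_K$ the zeros of $d^2$. Assumption~\ref{asp:row} holds with
$\alpha=(1,0)$ and $C$ the zero set of $d^1$, since $0,1\notin C$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding Remarks}
\label{sec:con}

Under finite crossings, the convergence of NL-FP rests on two facts. The flux of
the planar field through a simple closed polygon measures the enclosed area, which
produces a Lyapunov function. Away from finitely many points, the switching lines
are crossed quickly, so a vanishing lag cannot undo the descent. Neither fact
depends on the behavior near a vertex of the grid.

Our argument concerns convergence only. It does not reprove the description of
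basins and separatrices in \cite{lmz}, or their $2\times3$ example of cycling. The
function $V$ is not explicit, and we obtain no rate of convergence. It would be
interesting to know whether the construction extends to advantage functions with
infinitely many zeros.

\begin{thebibliography}{99}
\small

\bibitem{anikushin}
M.~Anikushin, ``On the Bendixson criterion for attractors of dynamical systems in
metric spaces,'' arXiv:2611.10918, 2026.

\bibitem{bh}
M.~Bena\"im and M.~W. Hirsch, ``Mixed equilibria and dynamical systems arising from
fictitious play in perturbed games,'' \emph{Games and Economic Behavior}, vol.~29,
pp.~36--72, 1999.

\bibitem{bhs}
M.~Bena\"im, J.~Hofbauer, and S.~Sorin, ``Stochastic approximations and
differential inclusions,'' \emph{SIAM Journal on Control and Optimization},
vol.~44, pp.~328--348, 2005.

\bibitem{bendixson}
I.~Bendixson, ``Sur les courbes d\'efinies par des \'equations
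diff\'erentielles,'' \emph{Acta Mathematica}, vol.~24, pp.~1--88, 1901.

\bibitem{berger}
U.~Berger, ``Fictitious play in $2\times n$ games,'' \emph{Journal of Economic
Theory}, vol.~120, pp.~139--154, 2005.

\bibitem{bsw}
O.~Bernardi, M.~Sensi, and J.~Wiseman, ``Recurrent sets and Lyapunov functions:
from topological dynamics to weak KAM theory,'' arXiv:2611.27887, 2026.

\bibitem{brown}
G.~W. Brown, ``Iterative solution of games by fictitious play,'' in \emph{Activity
Analysis of Production and Allocation}. Wiley, 1951, pp.~374--376.

\bibitem{ci}
G.~Contreras and R.~Iturriaga, \emph{Global Minimizers of Autonomous Lagrangians}.
CIMAT, 2000.

\bibitem{fg}
E.~Farcot and J.-L. Gouz\'e, ``Periodic solutions of piecewise affine gene network
models: the case of a negative feedback loop,'' arXiv:q-bio/0611028, 2006.

\bibitem{fp}
A.~Fathi and P.~Pageault, ``Aubry--Mather theory for homeomorphisms,''
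\emph{Ergodic Theory and Dynamical Systems}, vol.~35, pp.~1187--1207, 2015.

\bibitem{gp}
L.~Glass and J.~S. Pasternack, ``Stable oscillations in mathematical models of
biological control systems,'' \emph{Journal of Mathematical Biology}, vol.~6,
pp.~207--223, 1978.

\bibitem{lmz}
H.~Liang, S.~Mohammadi, and K.~Zhang, ``Fictitious play when agents are not
expected-utility maximizers: A geometric analysis in 2-action games,''
arXiv:2611.17286, 2026.

\bibitem{metrick}
A.~Metrick and B.~Polak, ``Fictitious play in $2\times2$ games: A geometric proof
of convergence,'' \emph{Economic Theory}, vol.~4, pp.~923--933, 1994.

\bibitem{miyasawa}
K.~Miyasawa, ``On the convergence of the learning process in a $2\times2$
non-zero-sum two-person game,'' Research Memorandum 33, Econometric Research
Program, Princeton University, 1961.

\bibitem{moon}
J.~Moon, ``Zero-sum fictitious play cannot converge to a point,''
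arXiv:2604.07544, 2026.

\bibitem{robinson}
J.~Robinson, ``An iterative method of solving a game,'' \emph{Annals of
Mathematics}, vol.~54, pp.~296--301, 1951.

\bibitem{schrijver}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\appendix

\section{Related Work}
\label{app:lit}

\paragraph{Fictitious play with a two-action player.}
Metrick and Polak \cite{metrick} treated $2\times2$ games geometrically, and Berger
\cite{berger} handled $2\times n$ games by projecting to the plane. The nonlinear
model, the finite-crossing hypotheses, and the convergence theorems reproved here
are due to Liang, Mohammadi, and Zhang \cite{lmz}. The use of a divergence argument
for this model, and the recovery of $\q$ from the planar limit in the last step of
Appendix~\ref{app:conv}, are also theirs. Some nondegeneracy is necessary for
convergence to a point. Moon \cite{moon} gives a zero-sum $2\times3$ game in which
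classical FP fails to converge to a point, and in that game one active column has
$a_{j_k}=0$.

\paragraph{Area contraction.}
The exclusion of closed orbits by a sign condition on the divergence is Bendixson's
criterion \cite{bendixson}. Bena\"im and Hirsch \cite{bh} used area contraction to
prove convergence of FP in randomly perturbed $2\times2$ games, where the mean
dynamics are smooth. Anikushin \cite{anikushin} builds strict Lyapunov functions
for continuous semiflows from a cohomological form of the criterion. These results
concern continuous flows or semiflows, whereas \eqref{eq:ct} has a discontinuous
right-hand side and nonunique solutions. Piecewise affine fields such as $F$ also
occur as Glass networks, for which two-dimensional negative feedback loops are known
to converge \cite{gp,fg}.

\paragraph{Lyapunov functions from path costs.}
In a directed graph without negative cycles, the shortest-path distance is a
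potential \cite[Chapter~8]{schrijver}. Ma\~n\'e's action potential is the analogue
for Lagrangian systems \cite{ci}. Fathi and Pageault \cite{fp} obtained Lipschitz
Lyapunov functions by minimizing the cost of chains; see \cite{bsw} for a survey.
Our $V$ is a potential of this kind. The ingredient that we have not found in
earlier work is the cost \eqref{eq:cost}, for which Green's theorem rules out
negative cycles directly.

\paragraph{From continuous to discrete time.}
Interpolating the iterates, and using a Lyapunov function with few critical values,
are standard devices in stochastic approximation \cite{bhs}.
Lemma~\ref{lem:lag} and Steps~2--3 of Appendix~\ref{app:planar_conv} are elementary
instances of them, and we prove them in full.

\section{Proofs for Section~\ref{sec:planar}}
\label{app:planar}

\subsection{Proof of Proposition~\ref{prop:lyap}}
\label{app:lyap}

We use Green's theorem in the following form. If $\Gamma$ is a simple closed
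polygon with interior $D$ and $H=(H_1,H_2)$ is a $C^1$ field on $\R^2$, then
$\oint_\Gamma H\cdot dz=\pm\iint_D(\partial_pH_2-\partial_sH_1)$, with the sign
given by the orientation of $\Gamma$.

Put $\lambda:=\frac12\max_X|\partial_pG_2-\partial_sG_1|$. For $z,z'\in X$ and
$v\in\R^2$, define
\begin{equation}
\label{eq:cost}
L(z,v):=\lambda\,|\det(F(z),v)|-G(z)\cdot v,\qquad
\ell(z,z'):=\int_0^1L\bigl(z+u(z'-z),\,z'-z\bigr)\,du.
\end{equation}
The \emph{cost} of a polygonal path in $X$ is the sum of $\ell$ over its directed
sides. As $L$ is positively homogeneous in $v$, subdividing a side does not change
the cost. As $F$ and $G$ are bounded on $X$, there is a constant $\Lambda$ with
$|\ell(z,z')|\le\Lambda\|z'-z\|$.

\paragraph{Step 1: simple closed polygons have nonnegative cost.}
Let $\Gamma\subset X$ be a simple closed polygon. Its interior $D$ lies in $X$, by
convexity. We have
\[
\det(F,dz)=x(s)\,ds-y(p)\,dp+(s\,dp-p\,ds).
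\]
Along each side, $\int x(s)\,ds$ is the increment of a fixed primitive of $x$, so
$\oint_\Gamma x(s)\,ds=0$. Likewise, $\oint_\Gamma y(p)\,dp=0$. Applying Green's
theorem to the fields $(s,-p)$ and $G$ gives
\[
\lambda\oint_\Gamma|\det(F,dz)|
\ \ge\ \lambda\left|\oint_\Gamma(s\,dp-p\,ds)\right|
\ =\ 2\lambda\Area(D)
\ \ge\ \left|\oint_\Gamma G\cdot dz\right|.
\]
Hence the cost of $\Gamma$ is nonnegative.

\paragraph{Step 2: all closed polygonal paths have nonnegative cost.}
Discard sides of length zero. Subdivide each side at every vertex of the path that
lies on it, and at every point where it meets a nonparallel side. Any two of the
resulting sides either coincide as sets or share at most an endpoint. If the path
visits a vertex twice before closing up, it splits there into two closed paths with
fewer sides, and the costs add. By induction, we may assume that no vertex is
repeated. The path is then either a simple closed polygon, covered by Step~1, or a
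segment traversed once in each direction. In the latter case, the terms involving
$G$ cancel and the remaining terms are nonnegative.

\paragraph{Step 3: the least cost is a Lyapunov function.}
Fix $o\in X$, and let $V(z)$ be the infimum of the costs of polygonal paths in $X$
from $o$ to $z$. Closing such a path by the segment from $z$ to $o$ and using
Step~2 gives $V(z)\ge-\ell(z,o)$. Also $V(z)\le\ell(o,z)$, so $V$ is finite.
Extending a path by one segment gives
\begin{equation}
\label{eq:triangle}
V(z')-V(z)\le\ell(z,z')\qquad\text{for all }z,z'\in X.
\end{equation}
In particular, $V$ is $\Lambda$-Lipschitz. Now let $z(\cdot)$ and $t$ be as in the
proposition. Apply \eqref{eq:triangle} to $z(t)$ and $z(t+\sigma)$, divide by
$\sigma>0$, and let $\sigma\to0$. Since $F$ is continuous near $z(t)$, we obtain
\[
\frac{d}{dt}V(z(t))\le L\bigl(z(t),\dot z(t)\bigr)
=L\bigl(z(t),F(z(t))\bigr)=-\phi(z(t)).
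\tag*{$\square$}
\]

\subsection{Proof of Proposition~\ref{prop:planar}}
\label{app:planar_conv}

Let $z=(p,s)$ be an asymptotic solution with Lipschitz constant $M>0$. Choose a
closed square $X$ containing $E$ and the path, take $V$ from
Proposition~\ref{prop:lyap}, and put $w(t):=V(z(t))$. The function $w$ is bounded
and Lipschitz, so there is $B>0$ with $\dot w+\phi(z)\le B$ almost everywhere. By
\eqref{eq:nondeg}, there is $\kappa>0$ such that every value of $x$ is at distance
at least $\kappa$ from $R$, and every value of $y$ is at distance at least $\kappa$
from $C$. Let $N:=|R|+|C|$.

\paragraph{Step 1: descent away from $E$.}
We claim that for every $\varepsilon>0$ and $0<\tau\le\varepsilon/(2M)$, there are
$\eta>0$ and $T$ such that
\begin{equation}
\label{eq:descent}
t\ge T,\quad \dist(z(t),E)\ge\varepsilon
\qquad\Longrightarrow\qquad w(t+\tau)\le w(t)-\eta.
\end{equation}
By \eqref{eq:pos} and compactness, $\phi$ has a lower bound $m>0$ on
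$\{z\in X:\dist(z,E)\ge\varepsilon/2\}$. Choose
$0<\delta<\frac12\min\{\varepsilon,\kappa\}$ so small that
$4BN\delta/\kappa\le m\tau/2$, and set $T:=T_\delta$.

Let $t$ be as in \eqref{eq:descent}, and put $I:=[t,t+\tau]$. The path moves by at
most $\varepsilon/2$ during $I$, so $\phi(z)\ge m$ on $I$. Since
$R\times C\subseteq E$, at least one of $\dist(s(t),C)$ and $\dist(p(t),R)$ is at
least $\varepsilon$. The two coordinates play symmetric roles, so we assume the
former.

Then $\dist(s,C)\ge\varepsilon/2>\delta$ throughout $I$. Hence $\dot p=\bar x-p$ on
$I$, for a single value $\bar x$ of $x$. So $p$ is monotone on $I$, and its speed is
at least $\kappa/2$ whenever it is within $\delta$ of $R$. The times in $I$ with
$\dist(p,R)\le\delta$ therefore have total length at most $4N\delta/\kappa$. At
almost every other time in $I$, the path is off the switching lines and
$\dot z=F(z)$, so $\dot w+\phi(z)\le0$ by Proposition~\ref{prop:lyap}. Integrating
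over $I$ gives
\[
w(t+\tau)-w(t)\le-m\tau+\frac{4BN\delta}{\kappa}\le-\frac{m\tau}{2}.
\]
This proves \eqref{eq:descent} with $\eta=m\tau/2$.

\paragraph{Step 2: $w(t)$ converges.}
Suppose that it does not. Since $V(E)$ is finite, there is an interval
$[a,a+2\beta]$, with $\beta>0$, that misses $V(E)$ and lies strictly between
$\liminf w$ and $\limsup w$. The compact set $V^{-1}([a,a+2\beta])$ is at some
distance $\varepsilon>0$ from $E$. Choose $0<\tau\le\varepsilon/(2M)$ so small that
$w$ varies by at most $\beta$ on every interval of length $\tau$, and take $T$ from
\eqref{eq:descent}.

If $t\ge T$ and $w(t)\le a+\beta$, then $w(t+\tau)\le a+\beta$. This follows from
the choice of $\tau$ when $w(t)\le a$, and from \eqref{eq:descent} otherwise. Such a
time $t$ exists because $\liminf w<a$. By induction, $w(t+k\tau)\le a+\beta$ for all
integers $k\ge0$. Hence $w\le a+2\beta$ on $[t,\infty)$, which contradicts
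$a+2\beta<\limsup w$.

\paragraph{Step 3: $z(t)$ converges.}
Given $\varepsilon>0$, let $\tau=\varepsilon/(2M)$. By Step~2,
$w(t+\tau)-w(t)\to0$, so \eqref{eq:descent} forces $\dist(z(t),E)<\varepsilon$ for
all large $t$. Thus $\dist(z(t),E)\to0$. Since $E$ is finite and $z$ is continuous,
$z(t)$ converges to a point of $E$. \hfill$\square$

\section{Proofs for Section~\ref{sec:conv}}
\label{app:conv}

We prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:lag}, it suffices to show that
every lagged path $(p,\q)$ converges to one of the listed profiles, and that this
profile is a $\rho$-NE.

\paragraph{Step 1: the projection converges.}
Let $R:=\{r_1,\dots,r_K\}\subset(0,1)$. Extend $x$ to $\R$ by setting $x=0$ on $C$.
For $p\in\R$, put
\[
k(p):=1+|\{r\in R:r\le p\}|,\qquad y(p):=\alpha_{j_{k(p)}}.
\]
Then $J(p)=\{j_{k(p)}\}$ for $p\in[0,1]\setminus R$. Condition \eqref{eq:nondeg}
holds because $x(\R)\subseteq\{0,1\}$ and $\alpha_{j_k}\notin C$ for all $k$.

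Let $s:=\alpha^\top\q$ and $z:=(p,s)$. The path $z$ is bounded and has bounded
velocity. Given $\delta>0$, it follows that $\|z(\theta(t))-z(t)\|\le\delta$ for all
large $t$. For almost every such $t$, we have the following.
\begin{itemize}[leftmargin=*]
\item If $\dist(s(t),C)>\delta$, then $s(\theta(t))$ and $s(t)$ lie in the same
component of $\R\setminus C$. Hence $\dot p(t)=x(s(t))-p(t)$.
\item If $\dist(p(t),R)>\delta$, then $p(\theta(t))$ and $p(t)$ lie in the same
component of $\R\setminus R$. Hence $\dot\q(t)=\e_{j_{k(p(t))}}-\q(t)$, and so
$\dot s(t)=y(p(t))-s(t)$.
\end{itemize}
Thus $z$ is an asymptotic solution. By Proposition~\ref{prop:planar}, it converges
to a point $(p^\star,s^\star)$.

\paragraph{Step 2: the profile converges to a $\rho$-NE.}
Since $\theta(t)\to\infty$, also $z(\theta(t))\to(p^\star,s^\star)$. This has two
consequences.
\begin{enumerate}[label=(\alph*),leftmargin=*]
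\item If $s^\star\notin C$, then $\dot p=x(s^\star)-p$ for almost all large $t$.
Hence $p^\star=x(s^\star)\in\{0,1\}$.
\item By Assumption~\ref{asp:col}, $J(p)\subseteq J(p^\star)$ for $p$ near
$p^\star$. So each coordinate $j\notin J(p^\star)$ satisfies $\dot q_j=-q_j$ for
almost all large $t$. Hence every accumulation point $\q^\star$ of $\q(t)$ lies in
$\Delta(J(p^\star))$, and it satisfies $\alpha^\top\q^\star=s^\star$.
\end{enumerate}

Suppose first that $p^\star\notin R$, so that $J(p^\star)=\{j_k\}$ for some $k$. By
(b), $\q(t)\to\e_{j_k}$ and $s^\star=\alpha_{j_k}\notin C$. By (a),
$p^\star=x(\alpha_{j_k})\in\{0,1\}$, which is the row player's best response to
$\e_{j_k}$. So $(p^\star,\e_{j_k})$ is a $\rho$-NE. It is of type (i) if
$p^\star=0$, and of type (ii) if $p^\star=1$.

Suppose now that $p^\star=r_i\in(0,1)$. By (a), $s^\star=c$ for some $c\in C$. By
(b), $c$ is a convex combination of $\alpha_{j_i}$ and $\alpha_{j_{i+1}}$, and by
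Assumption~\ref{asp:row} it equals neither. So $c$ lies strictly between them, and
$\q^{i,c}$ is the only $\q^\star\in\Delta(\{j_i,j_{i+1}\})$ with
$\alpha^\top\q^\star=c$. By (b) again, $\q(t)\to\q^{i,c}$. Finally,
$\BR^1(\q^{i,c})=[0,1]$ and $\q^{i,c}\in\BR^2(r_i)$, so the limit is a $\rho$-NE of
type (iii). \hfill$\square$

\end{document}
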